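\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\FF}{\mathbf F}
\newcommand{\GG}{\mathbf G}
\newcommand{\oM}{\overline M}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\sL}{\mathscr L}
\newcommand{\sU}{\mathscr U}
\newcommand{\sO}{\mathscr O}
\newcommand{\al}{\mathrm{al}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\gp}{\mathrm{gp}}
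\newcommand{\Ab}{A^{\square}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}

\title{Logarithmic stable maps in genus one over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ranganathan, Santos-Parker and Wise gave a modular toroidal desingularization of the principal component of the space of genus $1$ logarithmic maps to a complex toric variety. We construct such a desingularization over the integers and over every field, for all toric varieties and all contact orders. The moduli problem incorporates the Newton polygon of multiplication by $p$. It is logarithmically smooth over every field and logarithmically regular over $\ZZ$, where a logarithmically smooth model need not exist. We deduce resolution of singularities for the principal component in positive and mixed characteristic.
\end{abstract}

\maketitle
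\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The space of genus $1$ curves in a complex toric variety has a logarithmically smooth modular compactification \cite[Theorem~B]{RSW}. The proof uses that multiplication by a nonzero integer is \'etale on an elliptic curve, and in characteristic $p$ the same moduli problem is not logarithmically smooth. This paper removes the restriction on the characteristic.

\noindent
{\bf I. Modular compactifications.} We construct a proper moduli space of genus $1$ maps with only toric singularities, over $\ZZ$ and over every field. No prime is excluded, and the contact orders may be divisible by the characteristic.

\noindent
{\bf II. Resolution of singularities.} Over the same bases, we obtain a representable resolution of the principal component with normal crossings boundary.

\subsection{Logarithmic stable maps}
Let $R$ be $\ZZ$ or a field. Let $Z$ be a proper toric variety over $R$ with cocharacter lattice $N$ and fan $\Sigma$. Fix contact orders $\Gamma=(v_1,\dots,v_n)\in N^n$ with $n\geq1$ and $\sum v_i=0$. Let $\sL_\Gamma(Z)$ be the stack of genus $1$ logarithmic stable maps with these contact orders, and let $\sL^\circ_\Gamma(Z)$ be the locus where its logarithmic structure is trivial. The \textbf{principal component} $\overline{\sL^\circ_\Gamma}(Z)$ is the reduced closure of this locus.

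Let $\iota$ be the index of the lattice generated by the $v_i$ in its saturation. The stack $\sL^\circ_\Gamma(Z)$ is smooth over $R[1/\iota]$, but at primes dividing $\iota$ it can be singular or nonreduced. Define a dense open substack $\sU_\Gamma\subset\sL^\circ_\Gamma(Z)_{\mathrm{red}}$ as follows. If $R=\ZZ$, remove the fibers over the primes dividing $\iota$. If $R$ is a field whose characteristic divides $\iota$, remove the supersingular curves. Otherwise remove nothing. In particular $\sU_\Gamma=\sL^\circ_\Gamma(Z)$ when $\iota=1$.

\begin{mainthm}\label{thm:A}
Let $R$ be $\ZZ$ or any field. Consider the moduli problem on logarithmic schemes over $R$ whose objects consist of
\begin{enumerate}
\item a genus $1$ logarithmic stable map $C\to Z$ with contact orders $\Gamma$,
\item an \textbf{alignment} of the stabilization of $C$ (Definition~\ref{def:aligned}), and
\item a \textbf{spacing} (Definition~\ref{def:spacing}).
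\end{enumerate}
It is represented by a logarithmically regular algebraic stack $\cW_\Gamma(Z)$, proper and flat over $R$, whose logarithmic structure is trivial exactly on $\sU_\Gamma$. The morphism
\[
\cW_\Gamma(Z)\to\overline{\sL^\circ_\Gamma}(Z)
\]
is proper and is an isomorphism over $\sU_\Gamma$. If $R$ is a field, then $\cW_\Gamma(Z)$ is logarithmically smooth. If $R=\ZZ$, it is logarithmically smooth over $\ZZ[1/d]$, for the integer $d=d(\Gamma)$ of Section~\ref{sec:aligned}.
\end{mainthm}

The proof is completed in Section~\ref{sec:proper}. Over $\mathbf C$ we recover the space of \cite{RSW} up to a logarithmic modification; see Remark~\ref{rem:compare}. Over $\ZZ$ one cannot ask for logarithmic smoothness: for every $p$ there are contact orders for which no proper model is logarithmically smooth at $p$ (Proposition~\ref{prop:sharp}).

\subsection{Resolution of singularities}
Alignments involve root constructions, so $\cW_\Gamma(Z)$ can have more automorphisms than $\sL_\Gamma(Z)$. The new automorphism groups are diagonalizable, and they can be removed at the cost of the modular interpretation.

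\begin{mainthm}\label{thm:B}
Let $R$ be $\ZZ$ or any field. There is a regular algebraic stack $\mathcal R_\Gamma(Z)$, smooth if $R$ is a field, with a proper representable morphism to $\overline{\sL^\circ_\Gamma}(Z)$ that is an isomorphism over $\sU_\Gamma$. The complement of $\sU_\Gamma$ in $\mathcal R_\Gamma(Z)$ is a normal crossings divisor.
\end{mainthm}

This is proved in Section~\ref{sec:resolution}. At primes dividing $\iota$, both theorems may modify the part of $\sL^\circ_\Gamma(Z)$ outside $\sU_\Gamma$.

\subsection{Motivation for the construction}
Take $Z=\mathbf P^1$ and $\Gamma=(p,-p,-1,1)$ in characteristic $p$, so that $\iota=1$. A smooth curve carries such a map when its markings satisfy $p(x_1-x_2)\sim x_3-x_4$. Consider an elliptic curve with two rational tails, carrying $x_1,x_2$ and $x_3,x_4$, attached by edges of lengths $\lambda<\lambda'$. The map is a $p$th power on the first tail. It therefore descends to the tacnode obtained by contracting the disc of radius $\lambda$, and is a well-spaced logarithmic map in the sense of \cite{RSW}. However, multiplication by $p$ on a formal group is a power series in $T^p$, so every smoothing has $\lambda'\geq p\lambda$. The maps with $\lambda<\lambda'<p\lambda$ are obstructed.

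The correct relation between $\lambda$ and $\lambda'$ is governed by a piecewise linear function $\psi$, which depends on the orders of vanishing of $p$ and of the Hasse invariant. An alignment records these orders, and makes the $\psi$-translates of the distances to the circuit comparable. A spacing records how fast finitely many divisor classes approach zero, together with their leading coefficients. The resulting equations can be inseparable in the leading coefficients. When this happens, we cancel the obstruction by deforming the coefficients of multiplication by $p$. A Moore determinant shows that there are always enough of these.

\subsection{Related work}
The use of alignments and of a factorization property comes from \cite{RSW}, which builds on the desingularization of Vakil and Zinger \cite{VZ} and on Speyer's well-spacedness condition in residue characteristic zero \cite{Sp}. Cela and Koyama \cite{CK} have since used the complex moduli space to prove a correspondence theorem.

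When the contact orders force all differences of markings to be torsion, our spaces are governed by modular curves, for which regular models are due to Katz and Mazur \cite{KM}. Temkin \cite{Te} recently proved that the closure of $Y(p)$ in $\Mbar_{1,p^2}$ is toroidal and gave a modular description of it. Fukaya, Kato and Sharifi \cite{FKS} construct logarithmically regular compactifications in the related setting of Drinfeld modules. We know of no earlier result covering arbitrary contact orders in positive or mixed characteristic.

Two further ideas are borrowed. The truncation of the Hasse invariant at $p/(p+1)$ comes from the theory of the canonical subgroup of Lubin and Katz \cite{Ka}. The function $\ell$ of Section~\ref{sec:factorization} is, after a change of scale, a point of the membrane in a Bruhat--Tits building studied by Keel and Tevelev \cite{KT}.

\subsection{User's guide}
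Section~\ref{sec:prelim} collects facts about logarithmic regularity and the Jacobian. The moduli problem is defined in Sections~\ref{sec:aligned} and~\ref{sec:factorization}. The main computation is Theorem~\ref{thm:regular}. Section~\ref{sec:last} contains the resolution and the obstruction to logarithmic smoothness. All constructions over a field are obtained by base change from its prime field, so from now on $R$ is $\ZZ$, $\QQ$ or $\FF_p$.

\section{Preliminaries}\label{sec:prelim}

All logarithmic structures and fiber products are fine and saturated. For a section $\rho$ of the characteristic monoid $\oM_S$, we write $t^\rho$ for the image in $\sO_S$ of a local lift of $\rho$. We write $\rho\leq\rho'$ when $\rho'-\rho\in\oM_S$, and we adjoin a largest element $\infty$ with $t^\infty=0$.

\subsection{Logarithmic regularity}\label{sec:logreg}
Let $w$ be a geometric point, lying over a closed point, of a finite type algebraic stack with logarithmic structure over $R$. Let $k$ be its field, $p$ the characteristic of $k$, and $Q$ its characteristic monoid. Let $\Lambda$ be the Witt ring of $k$ if $R=\ZZ$, and let $\Lambda=k$ otherwise. We deform $w$ over Artinian local $\Lambda[[Q]]$-algebras with residue field $k$, using the logarithmic structure induced by $Q$. In our applications these deformations are prorepresented by a ring, which is a completed local ring of a strict smooth cover of the stack.

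Call such a ring \textbf{toroidal} if it has one of the forms
\begin{equation}\label{eq:toroidal}
\Lambda[[Q]][[z_1,\dots,z_l]]\qquad\text{or}\qquad \Lambda[[Q]][[z_1,\dots,z_l]]/(p-t^\mu u),
\end{equation}
where in the second case $R=\ZZ$, $0\neq\mu\in Q$, and $u$ is any power series. If all these rings are toroidal, the stack is logarithmically regular \cite[3.2 and 7.1]{Kato}. It is logarithmically smooth at the points of the first kind. The \textbf{closed fiber} of \eqref{eq:toroidal} is its quotient $k[[z]]$ by the maximal ideal of $\Lambda[[Q]]$. Dividing by nonunits whose differentials on the closed fiber are independent at the origin gives a toroidal ring of the same kind.

A logarithmically regular stack is normal, and its logarithmic structure consists of the functions that are invertible on the dense open substack where that structure is trivial. Any logarithmically smooth stack over it is logarithmically regular \cite[4.1, 11.6 and 8.2]{Kato}.

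\subsection{The logarithmic Jacobian}
Let $J$ be the logarithmic Jacobian of the universal curve over $\Mbar_{1,n}$, and let $E=\operatorname{Pic}^{[0]}$ be the group scheme of line bundles of multidegree zero. By \cite{MW}, $J$ is a sheaf of abelian groups on logarithmic schemes, it has finite diagonal, and it contains $E$. The class of a line bundle lies in $E$ exactly when its multidegree is the divisor of a piecewise linear function with integer slopes on the tropical curve.

Let $\widetilde A\subset\ZZ^n$ be the subgroup of vectors with sum zero. The markings give a homomorphism $\varphi:\widetilde A\to J$. Set
\[
A=\widetilde A\big/\{(\chi(v_1),\dots,\chi(v_n)):\chi\in N^\vee\}.
\]
The torsion subgroup of $A$ has order $\iota$. Let $\cD_\Gamma$ be the subfunctor of $\Mbar_{1,n}$ on which $\varphi$ factors through $A$. It is finite over $\Mbar_{1,n}$, since $J$ has finite diagonal. Its locus of smooth curves is open in $\operatorname{Hom}(A,E)$, which is flat over $\mathcal M_{1,1}$ and is smooth where $\iota$ is invertible.

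The following is the usual comparison between toric targets and the logarithmic torus; see \cite{RU}. We recall the argument to make clear that it works over any base.

\begin{lemma}\label{lem:maps}
Stabilization gives a proper and logarithmically smooth morphism of algebraic stacks $\sL_\Gamma(Z)\to\cD_\Gamma$. It makes $\sL^\circ_\Gamma(Z)$ a torsor under the dense torus over the locus of smooth curves.
\end{lemma}

\begin{proof}
A logarithmic map $C\to Z$ is a section $f$ of $N\otimes M_C^\gp$ whose tropicalization carries each cell into a cone of $\Sigma$ \cite[Section~2]{RSW}. Balancing and stability exclude unmarked rational tails. Hence $C$ is a subdivision of its stabilization, to which $f$ descends. On a stable curve, a section $f$ with slopes $\Gamma$ on the legs exists locally exactly over $\cD_\Gamma$, and it is unique up to $N\otimes M_S^\gp$.

Work locally on $\cD_\Gamma$ and evaluate $f$ at a section of the smooth unmarked locus. This identifies $\sL_\Gamma(Z)$ with the subfunctor of $\cD_\Gamma\times Z$ on which the preimage of $\Sigma$ defines a subdivision of the tropical curve with edge lengths in $\oM_S$. Since $\Sigma$ is complete, this condition is given by a subdivision of cones and a passage to finite index sublattices. Both operations are proper and logarithmically \'etale. The last assertion follows from the same description.
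\end{proof}

\subsection{Dilatations}
Let $T$ be a local parameter of $E$ along its zero section, pulled back from $\Mbar_{1,1}$. For a section $\rho$ of $\oM_S$, let $E_\rho\to E$ be the \textbf{dilatation} of the zero section along $t^\rho$; compare \cite[\S3.2]{BLR}. It is a smooth separated group scheme, given by the equation $T=t^\rho y$. It equals $E$ where $\rho=0$, and it is $\GG_a$ with coordinate $y$ where $t^\rho=0$. For $\rho'\leq\rho$ there is a transition map $E_\rho\to E_{\rho'}$, which multiplies $y$ by $t^{\rho-\rho'}$. By convention $E_\infty$ is the zero group.

A \textbf{lift to radius $\rho$} of a section $x$ of $J$ is a section of $E_\rho$ over $x$, defined near the support of $\rho$. In particular $x$ must lie in $E$ there. Away from the support of $\rho$, the lift is understood to be $x$ itself.

\subsection{Deformations of the curve}
A \textbf{pair} is an ordered pair $s=(i,j)$ of distinct markings. We also write $s$ for the class of $x_i-x_j$ in $\widetilde A$ or $A$. The \textbf{circuit} of a curve is its minimal subcurve of genus $1$. If $x_i$ and $x_j$ lie on the same rational tree attached to the circuit, let $\lambda_s$ be the distance from the circuit to the vertex at which the paths to $x_i$ and $x_j$ separate. Otherwise let $\lambda_s=0$.

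Where $\lambda_s=0$, the two markings retract to different points of the circuit, so $\varphi(s)$ does not vanish. Near a point where $\lambda_s\neq0$, use plumbing coordinates. Give each component of a tree an affine coordinate with the incoming node at infinity. After the trees are contracted, a marking becomes a section with local coordinate
\[
t_1\bigl(z_1+t_2(z_2+\cdots)\bigr).
\]
Here the $t_l$ are the smoothing parameters along the path to the marking, and the $z_l$ are the positions of the special points through which that path leaves its successive components. If the paths to $x_i$ and $x_j$ separate at the $l$th component, through points $z\neq z'$, then
\begin{equation}\label{eq:plumbing}
T(\varphi(s))=\gamma\, t_1\cdots t_l\,(z-z'+\cdots).
\end{equation}
The omitted terms lie in the ideal of the smoothing parameters of the tree. Modulo that ideal, the unit $\gamma$ depends only on the marked circuit. Thus $\varphi(s)$ has a unique lift $y_s^\can$ to radius $\lambda_s$ over $\Mbar_{1,n}$, and this lift vanishes nowhere.

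\begin{lemma}\label{lem:coordinates}
Let $C$ be a stable genus $1$ curve over a logarithmic point with algebraically closed field $k$. Let $\Theta\subset\widetilde A$ be generated by the pairs with $\lambda_s\neq0$. Let $\Theta\subset K\subset\ker\varphi$ be a subgroup such that $\ker\varphi/K$ is torsion free. Then $\Theta$ is a direct summand of $K$. Let $c_1,\dots,c_l$ be a basis of a complement.
\begin{enumerate}
\item The differentials of the $T(\varphi(c_j))$ on $H^1(C,T_C^{\log})$ are independent. If the circuit is supersingular, they remain so together with the differential of the Hasse invariant.
\item There is a basis $B_0$ of $\Theta$, consisting of pairs, such that each pair $s$ with $\lambda_s\neq0$ is an integer combination of pairs $s'\in B_0$ with $\lambda_{s'}\geq\lambda_s$. The differentials of the $y^\can_{s'}$, for $s'\in B_0$, are independent on a space of deformations that fix $E$ and all $\varphi(c_j)$.
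\end{enumerate}
\end{lemma}

\begin{proof}
The group $\Theta$ is the kernel of the surjection from $\widetilde A$ to the degree zero divisors supported on the markings and attaching points of the circuit. It is therefore a direct summand.

For (2), at each vertex of a tree choose one marking beyond each outgoing flag, and pair the first of these markings with each of the others. Induction on subtrees shows that these pairs form a basis with the stated property. Moving the outgoing special points, with the plumbing parameters fixed, leaves the marked circuit unchanged. By \eqref{eq:plumbing} it moves the $y^\can_{s'}$ independently.

For (1), choose a section $f_j$ of $M_C^\gp$ with slopes $c_j$ on the legs. A first order deformation $\xi$ changes the gluing of $f_j$ by the cocycle $\langle\xi,\dlog f_j\rangle$. Up to sign, the class of this cocycle in $H^1(C,\sO_C)$ is the derivative of $\varphi(c_j)$. Under Serre duality the differential is therefore $\omega\cdot\dlog f_j$, where $\omega$ spans $H^0(C,\omega_C)$. The form $\omega$ is nonzero on each component of the circuit and zero on the trees. The Hasse invariant has simple zeros \cite[12.4.3]{KM}, so at a supersingular point its differential is a nonzero multiple of $\omega^2$. We must show that the $\dlog f_j$, together with $\omega$ in the supersingular case, are independent on the circuit.

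In characteristic zero this follows by taking residues. In characteristic $p$, suppose $\sum m_j\dlog f_j$ vanishes on the circuit, with $m_j\in\ZZ$. Then all slopes of $f=\prod f_j^{m_j}$ at the vertices of the circuit are divisible by $p$. Hence $\sum m_jc_j\equiv pa$ modulo $\Theta$, for some $a\in\widetilde A$ with $\varphi(a)\in E(k)$. If the circuit is smooth, $f$ is a $p$th power on it up to a constant, so $\varphi(a)=0$. If it is nodal, $\varphi(a)=0$ because $E(k)=k^\times$ has no $p$-torsion. Thus $a\in K$, and $p$ divides every $m_j$.

The forms $\dlog f_j$ are therefore independent over $\FF_p$. They are fixed by the Cartier operator, applied on each component of the circuit. This operator is $p^{-1}$-linear, so they are independent over $k$ and it is injective on their span. In the supersingular case it kills $\omega$, so $\omega$ is not in that span.
\end{proof}

\section{Well-spaced maps over the integers}

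\subsection{Aligned curves}\label{sec:aligned}
Call a set $B$ of pairs \textbf{independent} if it is linearly independent in $A_\QQ$. The empty set is allowed. Let $d$ be the least common multiple of the orders of the torsion subgroups of $A/\langle B\rangle$, over all independent $B$. Let $\Ab\subset A$ be the finite set of elements whose image in $A_\QQ$ is a combination of pairs with coefficients in $[0,1]$.

There are finitely many identities
\begin{equation}\label{eq:bounded}
\sum_{a\in\Ab}c_a\,a=\sum_{b\in B}n_b\,b
\end{equation}
in $A$ with $B$ independent and $|c_a|\leq3d$. Fix an integer $e\geq 3d$ that bounds $\sum|c_a|+\sum|n_b|$ for all of them. For each prime $p\mid d$ that is not invertible in $R$, set
\[
\Delta_p=\infty\ \text{ if }p\mid\iota,\qquad\qquad \Delta_p=p^{2e+2}\sum_s\lambda_s\ \text{ if }p\nmid\iota .
\]

Let $f$ be a section of a line bundle $L$ on $S$. An \textbf{order of $f$ truncated at $\delta$} consists of a finite section $\mu\leq\delta$ of $\oM_S$ and a section $u$ of $L(-\mu)$, such that $f=t^\mu u$ and $u$ is nonzero at every point where $\mu\neq\delta$. Such orders are represented by a proper logarithmic scheme over $S$. Locally, for finite $\delta$, it is the pullback along $f$ of the logarithmic blowup of $S\times\mathbf A^1$ in $(t^\delta,x)$, with the strict transform of $x=0$ omitted from the logarithmic structure. For $\delta=\infty$ one only adds $f$ to the logarithmic structure.

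Let $h$ be a local lift of the Hasse invariant at $p$ to $\Mbar_{1,n}$ over $R$. A \textbf{Hasse datum} at $p$ consists of the following.
\begin{enumerate}
\item If $R=\ZZ$, an order $(\mu_0,u_0)$ of $p$ truncated at $\Delta_p$. If $R=\FF_p$, we put $\mu_0=\Delta_p$ and $u_0=0$. In both cases we require $\mu_0$ to be divisible by $p+1$.
\item An order $(\mu_1,u_1)$ of $h$ truncated at $p\mu_0/(p+1)$.
\end{enumerate}
Replacing $h$ by $h+pg$ replaces $u_1$ by $u_1+t^{\mu_0-\mu_1}u_0g$, so this notion does not depend on the lift. Both $\mu_0$ and $\mu_1$ vanish away from characteristic $p$.

Put $\mu_2=0$. Regarding sections of $\oM_S$ as linear functions on the cones of $S$, define
\[
\psi_p(\rho)=\min_{0\leq j\leq2}(\mu_j+p^j\rho),\qquad \tau_1=\frac{\mu_1}{p^2-p},\qquad\tau_0=\frac{\mu_0-\mu_1}{p-1}.
\]
At each point of a cone, $\psi_p$ is an increasing bijection of $[0,\infty]$. The truncation of $\mu_1$ says that $\tau_1\leq\tau_0$. The minimum is attained by $j=2,1,0$ on the intervals $[0,\tau_1]$, $[\tau_1,\tau_0]$, $[\tau_0,\infty]$ respectively.

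A point of $S$ is \textbf{wild} if it has characteristic $p\mid d$ and $\mu_0\neq0$ there. At a wild point we write $\psi=\psi_p$, and $\psi_x=\psi^{\operatorname{ord}_p(x)}$ for $x\in\QQ^\times$. The other points are \textbf{tame}. At a tame point every $\psi_p$ is the identity, and we let $\psi_x$ be the identity.

\begin{definition}\label{def:aligned}
The \textbf{radii of order $l$} are $0$, $\infty$, the $\lambda_s$, and, for each of the primes $p$ above, the functions $\psi_p^j(\lambda_s)$, $\psi_p^j(\tau_0)$ and $\psi_p^j(\tau_1)$ with $|j|\leq l$. An \textbf{alignment} of a stable genus $1$ curve over $S$ is a Hasse datum at each of these primes, such that the finite radii of order $2e$ are sections of $\oM_S$ and are pairwise comparable at every geometric point.
\end{definition}

We write $\Mbar^\al$ for the stack of aligned curves.

\begin{proposition}\label{prop:aligned}
The morphism $\Mbar^\al\to\Mbar_{1,n}$ is a composition of proper representable morphisms and root constructions. The deformation ring of an aligned curve over a logarithmic point $(k,Q)$ is toroidal, for any $Q$. In particular, $\Mbar^\al$ is proper and logarithmically regular.
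\end{proposition}

\begin{proof}
Hasse data are built from truncated orders and a root. Further roots make $\tau_0$ and $\tau_1$, and hence their images under $\psi_p$, into sections. If a section $\rho$ is comparable to these four sections, then $\psi_p^{\pm1}(\rho)$ is linear with rational coefficients. The remaining conditions can thus be imposed one at a time by logarithmic blowups and roots.

The logarithmic curve has deformation ring $\Lambda[[Q]][[z_1,\dots,z_n]]$. At a tame point the Hasse data deform uniquely. At a wild point with $R=\ZZ$, we adjoin a variable for $u_0$ and the equation $p=t^{\mu_0}u_0$. At a wild point, $\mu_1\neq0$ exactly when the circuit is supersingular. In that case $h$ may be taken as one of the $z_i$, and the equation $h=t^{\mu_1}u_1$ replaces it by a variable for $u_1$. Otherwise $u_1=h$. In every case the ring has the form \eqref{eq:toroidal}.
\end{proof}

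\subsection{Multiplication maps}
Take for $h$ the coefficient of $T^p$ in $[p](T)$. Modulo $p$ this series is a series in $T^p$, and modulo $(p,h)$ it is a series in $T^{p^2}$. Therefore
\begin{equation}\label{eq:p}
[p](T)=pTf_0(T)+hT^pf_1(T)+T^{p^2}f_2(T),\qquad f_0(0)=f_1(0)=1,
\end{equation}
and $u_2:=f_2(0)$ is a unit at supersingular points.

\begin{lemma}\label{lem:mult}
Let $S$ be logarithmically regular and carry an aligned curve. Let $c$ be a nonzero integer, and let $\rho,\rho'$ be sections with $\rho'\leq\psi_c(\rho)$ as functions on the cones of $S$. Then multiplication by $c$ lifts uniquely to a homomorphism $[c]:E_\rho\to E_{\rho'}$. These lifts are compatible with sums and compositions.
\end{lemma}

\begin{proof}
We may assume $\rho$ is finite. We must show that $t^{\rho'}$ divides $[c](T)$ on $E_\rho$. This scheme is normal, so it suffices to check at its generic points over the boundary divisors on which $\rho'\neq0$. There $T$ has valuation $\rho>0$. By \eqref{eq:p}, the valuation of $[c](T)$ is at least $\psi_c(\rho)$. Uniqueness and the remaining assertions hold over the dense open set where the logarithmic structure is trivial, and hence everywhere.
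\end{proof}

When $\rho$ and $\rho'$ are radii of order $2e$, we obtain such maps on every aligned curve by pullback from $\Mbar^\al$.

At a wild point, fix a homomorphism $Q\to\RR_{\geq0}$ that is positive on $Q\smallsetminus0$. For a real number $\rho>0$, let $I(\rho)$ be the set of $j$ attaining the minimum in $\psi(\rho)$, and put
\[
P_\rho(y)=\sum_{j\in I(\rho)}u_j\,y^{p^j}.
\]
The set $I(\rho)$ is an interval. It has more than one element only when $\rho$ is $\tau_0$ or $\tau_1$. By \eqref{eq:p}, when $\rho$ and $\psi(\rho)$ are radii, $P_\rho$ is the restriction of $[p]:E_\rho\to E_{\psi(\rho)}$ to the closed fiber.

\begin{lemma}\label{lem:newton}
Suppose $0<p^2\rho\leq\Delta_p$. Then $P_\rho$ is nonzero at the given point. If $0\in I(\rho)$ then $R=\ZZ$, and if $2\in I(\rho)$ then the circuit is supersingular.
\end{lemma}

\begin{proof}
If $0\in I(\rho)$, then $\mu_0<p^2\rho\leq\Delta_p$, so $R=\ZZ$ and $u_0\neq0$. If $2\in I(\rho)$, then $\mu_1>0$, so the circuit is supersingular and $u_2\neq0$. If $I(\rho)=\{1\}$, then $\tau_1<\tau_0$, so $\mu_1<p\mu_0/(p+1)$ and $u_1\neq0$.
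\end{proof}

\subsection{The factorization property}\label{sec:factorization}
Let $\cD_\Gamma^\al=\cD_\Gamma\times_{\Mbar_{1,n}}\Mbar^\al$. For $a\in\Ab$ define
\[
\ell(a)=\max\ \min_{b\in B}\psi_{x_b}(\lambda_b).
\]
The maximum is over all expressions $a=\sum_{b\in B}x_bb$ in $A_\QQ$ with $B$ independent and all $x_b\neq0$. Thus $\ell(a)$ is locally a radius of order $e$, and $\ell(a)=\infty$ exactly when $a$ is torsion. One may think of $\ell(a)$ as the order of vanishing that the tropical curve predicts for $\varphi(a)$, up to translation by a torsion point.

\begin{definition}\label{def:spacing}
A \textbf{spacing} of an object of $\cD^\al_\Gamma(S)$ assigns to each $a\in\Ab$ a section $\beta(a)\leq\ell(a)$ that is locally a radius of order $e$, and a lift $y_a$ of $\varphi(a)$ to radius $\beta(a)$. These data must satisfy three conditions.
\begin{enumerate}
\item[(S1)] For every pair $s$, we have $\beta(s)=\lambda_s$ and $y_s=y_s^\can$.
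\item[(S2)] The lift $y_a$ does not vanish at any point where $\beta(a)\neq\ell(a)$.
\item[(S3)] (\textbf{Factorization property}.) For every relation $\sum n_aa=0$ among elements of $\Ab$ with $0<|n_a|\leq e$, we have
\[
\sum[n_a]y_a=0\quad\text{at radius }\min_a\psi_{n_a}(\beta(a)).
\]
\end{enumerate}
Let $\cW_\Gamma$ be the stack of objects of $\cD^\al_\Gamma$ with a spacing, and let $\cW_\Gamma(Z)=\cW_\Gamma\times_{\cD_\Gamma}\sL_\Gamma(Z)$.
\end{definition}

Applying transition maps, the identity in (S3) also holds at all smaller radii. Consequently we may use it without first collecting repeated terms in a relation.

\begin{proposition}\label{prop:rep}
The morphism $\cW_\Gamma\to\cD_\Gamma^\al$ is strict, representable by schemes, and of finite type.
\end{proposition}

\begin{proof}
We first check that spacings over $S\to\cD^\al_\Gamma$ are unchanged when the logarithmic structure of $S$ is replaced by the pulled back one. Radii are pairwise comparable, and maps of characteristic monoids send nonzero elements to nonzero elements. So the same equalities and inequalities hold among the radii. Where $\ell(a)=0$ there is no choice of $\beta(a)$ or $y_a$. Where $\ell(a)\neq0$, some multiple $\varphi(ma)$ lies in $E$. The corresponding piecewise linear function is unique up to a constant, and $\varphi(a)$ lies in $E$ exactly when its slopes are divisible by $m$. This condition does not depend on the logarithmic structure.

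We may therefore work with strict morphisms. The choice of $\beta$ is represented by finitely many open subschemes of the base, glued along open subschemes. The choice of $y_a$ is affine over the open set where $\varphi(a)\in E$, and is unique over the open set where $\beta(a)=0$. Conditions (S1) and (S3) are locally closed.

Finally, $J$ has finite diagonal, so by the first paragraph the points of the support of $\ell(a)$ where $\varphi(a)$ vanishes form a closed set. The points where (S2) fails form a closed subset of it. Hence (S2) is open.
\end{proof}

\subsection{Logarithmic regularity of the moduli space}

\begin{theorem}\label{thm:regular}
The stack $\cW_\Gamma$ is logarithmically regular. It is logarithmically smooth at tame points, and everywhere if $R$ is a field.
\end{theorem}

\begin{proof}
Fix a point $w$, with the notation of Section~\ref{sec:logreg}. We show that its deformation ring is toroidal. Choose a homomorphism $Q\to\RR_{\geq0}$ that is positive on $Q\smallsetminus0$. It preserves and reflects inequalities between radii, so we may compare radii as real numbers.

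\smallskip\noindent
{\sc An adapted basis.}
Let $V\subset A_\QQ$ be the span of the pairs with $\lambda_s\neq0$. We choose a basis $B$ of $V$ among these pairs. If $w$ is tame, choose $B$ to maximize $\sum\lambda_b$. If $w$ is wild, then $\psi(\rho)>\rho$ on $(0,\infty)$, so there is an increasing bijection $\theta:(0,\infty)\to\RR$ with $\theta\circ\psi=\theta+1$. In this case choose $B$ to maximize
\[
\sum_{b\in B}\theta(\lambda_b)-\operatorname{ord}_p(\det B),
\]
where the determinant is taken in any fixed basis of $V$.

Let $s=\sum x_bb$ be a pair with $\lambda_s\neq0$. If $x_b\neq0$, exchanging $b$ for $s$ multiplies the determinant by $x_b$. Maximality gives $\lambda_s\leq\psi_{x_b}(\lambda_b)$ in both cases. It follows that
\begin{equation}\label{eq:norm}
\ell\Bigl(\sum x_bb\Bigr)=\min_{x_b\neq0}\psi_{x_b}(\lambda_b).
\end{equation}
Indeed, denote the right side by $\ell_B$. It satisfies $\ell_B(a+a')\geq\min(\ell_B(a),\ell_B(a'))$, $\ell_B(xa)=\psi_x(\ell_B(a))$ and $\ell_B(s)\geq\lambda_s$. So it is the largest term in the maximum defining $\ell$. We use \eqref{eq:norm} to define $\ell$ on all of $V$. Outside $V$ we have $\ell=0$.

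Let $A^+\subset A$ be the subgroup of those $a$ whose image lies in $V$ and for which $\varphi(a)$ vanishes at $w$. By (S2), an element $a\in\Ab$ lies in $A^+$ exactly when $\beta(a)\neq0$. The order of $A^+/\langle B\rangle$ divides $d$. If $w$ is tame, this order is invertible in $k$. To see this, note that a tame point of characteristic $p\mid d$ has $\Delta_p=0$, which forces $B=\varnothing$ and $p\nmid\iota$.

\smallskip\noindent
{\sc Filtering the auxiliary classes.}
If $w$ is wild, let $G$ be the $p$-primary part of $A^+/\langle B\rangle$. If $w$ is tame, let $G=0$. The index $m$ of $G$ in $A^+/\langle B\rangle$ is invertible in $k$. Every element of $G$ has a unique representative in $A^+$ with all coordinates $x_b$ in $[0,1)$. Let $\Pi\subset\Ab$ be the set of these representatives. Their coordinates lie in $\ZZ[1/p]$, so the nonzero ones have negative order at $p$. By \eqref{eq:norm},
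\begin{equation}\label{eq:support}
\lambda_b\geq\psi(\beta(a))\quad\text{whenever $a\in\Pi$ has nonzero $b$-coordinate.}
\end{equation}

All relations used in this step have the form \eqref{eq:bounded}, so (S3) applies to them. We make repeated use of the following observation:
\begin{equation}\label{eq:ultra}
\text{if } a=\sum n_{a'}a' \text{ and } \psi_{n_{a'}}(\beta(a'))\geq\rho \text{ for every term, then }\beta(a)\geq\rho.
\end{equation}
Indeed, $\ell(a)\geq\rho$ by \eqref{eq:norm}. If $\beta(a)<\rho$, then (S3) expresses $y_a$ as a sum of elements coming from strictly larger radii. Thus $y_a$ vanishes at $w$, contrary to (S2).

For $a,a'\in\Pi$, the representatives of $a+a'$ and $pa$ are obtained by subtracting multiples of those $b$ that occur in $a$ or $a'$. By \eqref{eq:support} and \eqref{eq:ultra}, the sets $G_\rho=\{\beta\geq\rho\}$ are subgroups of $G$, and $pG_\rho\subset G_{\psi(\rho)}$. The elements of $H=G_\infty$ are represented by torsion elements, so we may regard $H$ as a subgroup of $A^+$.

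For finite $\rho$, the quotient $G_\rho/G_{>\rho}$ is an $\FF_p$-vector space. Choose elements $a_i\in\Pi$ lifting bases of all these quotients, and put $\rho_i=\beta(a_i)$. Modulo $H$, each element of $G_\rho$ is a sum $\sum c_ia_i$ with $0\leq c_i<p$ and $\rho_i\geq\rho$. Using \eqref{eq:support}, we obtain relations in $A$ of the form
\begin{equation}\label{eq:relations}
pa_i\equiv\sum_jc_{ij}a_j+\sum_bn_{ib}\,b\pmod H,
\end{equation}
in which every nonzero term has $\rho_j\geq\psi(\rho_i)$ or $\lambda_b\geq\psi(\rho_i)$, respectively.

Call a formal combination $\sum c_ia_i+\sum n_bb$ \textbf{$\rho$-admissible} if its nonzero terms satisfy $\psi_{c_i}(\rho_i)\geq\rho$ and $\psi_{n_b}(\lambda_b)\geq\rho$ as functions on the cone of $Q$. The $\rho$-admissible combinations form a group. We claim that
\begin{equation}\label{eq:expansion}
\text{for $a\in\Ab\cap A^+$, the class $ma$ is a $\beta(a)$-admissible combination modulo $H$.}
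\end{equation}
In the tame case this follows from \eqref{eq:norm}. In the wild case, let $x_b$ be the coordinates of $a$, and write $ma=a'+\sum n_bb$ with $a'\in\Pi$. If $\operatorname{ord}_p(x_b)\geq0$, then the $b$-coordinate of $a'$ is zero and $n_b=mx_b$. So $\operatorname{ord}_p(n_b)\geq\operatorname{ord}_p(x_b)$ for every $b$, and $\sum n_bb$ is $\beta(a)$-admissible. By \eqref{eq:ultra} we have $\beta(a')\geq\beta(a)$. Expanding $a'$ in the $a_i$ proves the claim.

\smallskip\noindent
{\sc The deformation ring.}
Let $\sO$ be the deformation ring of the aligned curve over $(k,Q)$. It is toroidal by Proposition~\ref{prop:aligned}, so Lemma~\ref{lem:mult} applies over it. Adjoin variables for deformations of the $y_b$ and of the $y_i=y_{a_i}$, and impose
\begin{equation}\label{eq:I}
[p]y_i=\sum_j[c_{ij}]y_j+\sum_b[n_{ib}]y_b\quad\text{in }E_{\psi(\rho_i)}.
\end{equation}
A $\rho$-admissible combination then has a value $\sum[c_i]y_i+\sum[n_b]y_b$ in $E_\rho$.

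We claim that this value is zero whenever the combination represents an element of $H$. Consider the least $\rho_i$ that occurs with a nonzero coefficient. Passing to $G_{\rho_i}/G_{>\rho_i}$ shows that every coefficient at this radius has the form $c_i=pc_i'$. Since $\psi_{c_i'}(\psi(\rho_i))\geq\rho$, we may apply $[c_i']:E_{\psi(\rho_i)}\to E_\rho$ to \eqref{eq:I}. This replaces $c_ia_i$ by $\rho$-admissible terms of larger radius, without changing the value. After finitely many steps only $\sum n_bb$ remains. It is torsion, so every $n_b$ is zero. This proves the claim.

Multiplication by $m$ is \'etale on each $E_\rho$. For $a\in\Ab\cap A^+$, there is thus a unique deformation of $y_a$ such that $[m]y_a$ is the value of the combination \eqref{eq:expansion}. These deformations satisfy $\sum[n_a]y_a=0$ in $E_\rho$ whenever $\sum n_aa=0$ and all $\psi_{n_a}(\beta(a))\geq\rho$. Indeed, the sum vanishes at $w$, and it is killed by $[m]$ according to the claim. In the same way, the values at radius $0$ define a homomorphism $\varphi':A^+\to E$ that vanishes at $w$, and $y_a$ lifts $\varphi'(a)$.

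It remains to match these data with the curve. Apply Lemma~\ref{lem:coordinates} to the preimage $K\subset\widetilde A$ of $A^+$, and impose
\begin{align}
\varphi(c_j)&=\varphi'(c_j)&&\text{for the basis $c_j$ of a complement of $\Theta$ in $K$,}\label{eq:II}\\
y_s^\can&=y_s&&\text{for }s\in B_0.\label{eq:III}
\end{align}
Together these give $\varphi=\varphi'$ on $K$. Since $K$ contains the kernel of $\widetilde A\to A$, the curve lies in $\cD_\Gamma$, and each $y_a$ lifts $\varphi(a)$. The relations expressing a pair in terms of $B_0$ hold for the $y_s$. They also hold for the $y_s^\can$, since they hold on the dense locus of smooth curves in $\Mbar_{1,n}$. So (S1) follows from \eqref{eq:III}. Condition (S2) concerns only the point $w$. Condition (S3) was verified above for relations in $A^+$, and any other relation has radius $0$, where it is automatic.

Conversely, by (S1) and (S3), every deformation of $w$ satisfies \eqref{eq:I}--\eqref{eq:III} and is recovered from the $y_b$ and $y_i$ in this way. Hence these equations present the deformation ring.

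\smallskip\noindent
{\sc The equations on the closed fiber.}
We must show that the equations have independent differentials on the closed fiber. There all transition maps to strictly smaller radii vanish. In particular $\varphi'=0$, and \eqref{eq:I} becomes
\begin{equation}\label{eq:fiber}
P_{\rho_i}(y_i)=L_i,\qquad L_i=\sum_{\rho_j=\psi(\rho_i)}c_{ij}y_j+\sum_{\lambda_b=\psi(\rho_i)}n_{ib}y_b .
\end{equation}
The deformations of Lemma~\ref{lem:coordinates}(2) move the equations \eqref{eq:III} independently, and do not affect \eqref{eq:II} or \eqref{eq:fiber}. The equations \eqref{eq:II} involve only the curve. They are independent by Lemma~\ref{lem:coordinates}(1), also at wild supersingular points, where $h=0$ on the closed fiber. It now suffices to show that the equations \eqref{eq:fiber} are independent when the curve is held fixed. If $w$ is tame there are no such equations, so assume that $w$ is wild.

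Lemma~\ref{lem:newton} applies to each $\rho=\rho_i$. This is clear if $p\mid\iota$. Otherwise $a_i$ is not torsion, and $\rho_i\leq\lambda_b$ for some $b$ by \eqref{eq:support}. By that lemma and the proof of Proposition~\ref{prop:aligned}, the following are free variables:
\begin{equation}\label{eq:pivots}
\text{the $y_j$ and $y_b$ of radius $\psi(\rho)$, and the $u_j$ with $\min I(\rho)\leq j<\max I(\rho)$.}
\end{equation}
None of them occurs in an equation \eqref{eq:fiber} with $\rho_i<\rho$, because then $\psi(\rho_i)<\psi(\rho)$ and $\min I(\rho_i)\geq\max I(\rho)$. The Jacobian matrix is therefore block triangular. We are reduced to showing that the equations with $\rho_i=\rho$ have independent differentials in the variables \eqref{eq:pivots}.

\smallskip\noindent
{\sc The Moore determinant.}
The polynomial $P_\rho$ is additive, and the forms $L_i$ have coefficients in $\FF_p$. After an $\FF_p$-linear change of basis, the equations of radius $\rho$ read $P_\rho(\eta_\alpha)=L'_\alpha$, where $L'_1=\dots=L'_\kappa=0$ and the remaining $L'_\alpha$ are independent. The variables of radius $\psi(\rho)$ account for the equations with $\alpha>\kappa$, and do not occur in the others.

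We claim that the values of $\eta_1,\dots,\eta_\kappa$ at $w$ are independent over $\FF_p$. Let $a=\sum c_ia_i$ be a nonzero combination of the $a_i$ of radius $\rho$, with $0\leq c_i<p$ and $\sum c_iL_i=0$. Expand $pa$ by \eqref{eq:relations}. Every term of radius exactly $\psi(\rho)$ has coefficient divisible by $p$. Since $\ell\geq\beta$, it follows that $\ell(pa)>\psi(\rho)$, and so $\ell(a)>\rho$. Let $a'\in\Pi$ represent $a$. By \eqref{eq:support}, it differs from $a$ by a combination of elements $b$ with $\lambda_b>\rho$. Thus $\ell(a')>\rho=\beta(a')$. By (S3), the value of $\sum c_iy_i$ at $w$ is that of $y_{a'}$, and this is nonzero by (S2). The claim follows.

The values $\eta_1,\dots,\eta_\kappa$ are roots of the nonzero additive polynomial $P_\rho$, which has at most $p^{\max I(\rho)-\min I(\rho)}$ distinct roots. Hence $\kappa\leq\max I(\rho)-\min I(\rho)$. So \eqref{eq:pivots} contains $\kappa$ consecutive variables $u_j$, and the derivatives of the first $\kappa$ equations in these variables form the matrix $(\eta_\alpha^{p^j})$. Its determinant is a power of the Moore determinant of $\eta_1,\dots,\eta_\kappa$, which is nonzero because these elements are independent over $\FF_p$.

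The deformation ring of $w$ is therefore toroidal, of the same kind as $\sO$.
\end{proof}

\subsection{Properness}\label{sec:proper}

\begin{theorem}\label{thm:proper}
The morphism $\cW_\Gamma\to\cD_\Gamma^\al$ is finite.
\end{theorem}

\begin{proof}
For a finite type morphism of noetherian schemes, properness follows from existence and uniqueness of lifts for discrete valuation rings whose generic point maps to a given dense open subset of the source \cite{Stacks}. By Theorem~\ref{thm:regular}, we may use the open set where the logarithmic structure is trivial.

Consider a strict map to $\cD_\Gamma^\al$ from the spectrum of a discrete valuation ring, with trivial logarithmic structure at the generic point. Identify radii with their valuations. For $a\in A$, let $\nu(a)$ be the valuation of $T(\varphi(a))$ if $\varphi(a)$ vanishes at the closed point, and let $\nu(a)=0$ otherwise. By (S2), a spacing must have
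\[
\beta(a)=\min(\nu(a),\ell(a)).
\]
With this choice the lifts $y_a$ exist and are unique, and (S2) holds. Condition (S1) holds because $\nu(s)=\lambda_s\leq\ell(s)$. Condition (S3) holds because it holds generically and $E_\rho$ is separated. The only remaining point is that $\beta(a)$ is a radius of order $e$.

We may assume $0<\nu(a)<\ell(a)$. Choose $B$ attaining the maximum in $\ell(a)$, and write $ma=\sum n_bb$ with $m>0$ minimal. Then $m\mid d$, and \eqref{eq:p} gives
\[
\nu(ma)\geq\min_b\psi_{n_b}(\lambda_b)=\psi_m(\ell(a))>\psi_m(\nu(a)).
\]
Multiplication by an invertible integer preserves $\nu(a)$, so the residue characteristic $p$ divides $m$. Thus either $p\mid\iota$ or $B\neq\varnothing$. In both cases $\Delta_p\neq0$, so the closed point is wild.

There is a least $j<\operatorname{ord}_p(m)$ with $\nu(p^{j+1}a)>\psi^{j+1}(\nu(a))$. Put $\rho=\psi^j(\nu(a))=\nu(p^ja)$. The leading coefficient of $T(\varphi(p^ja))$ is then a nonzero root of $P_\rho$. We have $p^2\rho\leq\Delta_p$, since either $\Delta_p=\infty$ or $\rho<\psi_{n_b}(\lambda_b)\leq p^{2e}\lambda_b$ for some $b$. By Lemma~\ref{lem:newton}, $P_\rho$ is nonzero, so it has at least two terms. Therefore $\rho$ is $\tau_0$ or $\tau_1$, and $\nu(a)=\psi^{-j}(\rho)$ is a radius of order $e$. This proves properness.

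Over a geometric point there are finitely many choices of $\beta$. Given $\beta$, use the presentation in the proof of Theorem~\ref{thm:regular}. The $y_b$ are fixed by (S1). Solving \eqref{eq:fiber} in order of decreasing radius leaves finitely many choices for the $y_i$, and these determine all the $y_a$. So the morphism is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:aligned} and Theorem~\ref{thm:proper}, $\cW_\Gamma$ is proper over $\cD_\Gamma$. By Lemma~\ref{lem:maps}, $\cW_\Gamma(Z)$ is proper and logarithmically smooth over $\cW_\Gamma$. The assertions of properness, logarithmic regularity and logarithmic smoothness now follow from Theorem~\ref{thm:regular}.

Let $U\subset\cD^\al_\Gamma$ be the locus where the logarithmic structure is trivial. By the definition of Hasse data, $U$ is the open substack of smooth curves in $\cD_\Gamma$, with the same loci removed as in the definition of $\sU_\Gamma$. Over $U$ the only radii are $0$ and $\infty$. A spacing must have $\beta(a)=\infty$ exactly at the points where $a$ is torsion and $\varphi(a)$ vanishes. It is therefore unique when it exists, and it exists over every geometric point. So $\cW_\Gamma|_U\to U$ is a finite surjective monomorphism with reduced source, and $\cW_\Gamma|_U=U_{\mathrm{red}}$.

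By strictness and Lemma~\ref{lem:maps}, the logarithmic structure of $\cW_\Gamma(Z)$ is trivial exactly on the preimage of $\sU_\Gamma$, and this preimage maps isomorphically to $\sU_\Gamma$. It is dense, and $\cW_\Gamma(Z)$ is normal. Hence $\cW_\Gamma(Z)$ is flat over $R$ and maps to the principal component.
\end{proof}

\begin{remark}\label{rem:compare}
The proof shows that $\cW_\Gamma$ is the normalization of the closure of $U_{\mathrm{red}}$ in $\cD_\Gamma^\al$. In characteristic zero there are no Hasse data, and an alignment is a radial alignment of the stabilized curve. The space of \cite{RSW} also aligns the bivalent vertices of the source. After this logarithmic modification the two spaces agree, since both are normal, finite and birational over the same closure.
\end{remark}

\section{Regular models}\label{sec:last}

\subsection{Proof of Theorem~\ref{thm:B}}\label{sec:resolution}
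We use two results, both valid without a base field.
\begin{enumerate}
\item[(a)] \emph{Torification} \cite[Section~1.1]{AT}. Let a split torus $\GG$ act on an affine, logarithmically regular scheme $X$ with Zariski logarithmic structure. Suppose that the locus $X^\circ$ of trivial logarithmic structure is the preimage of an open subset of $X/\!/\GG$, and that $\GG$ acts freely on $X^\circ$. Then there is a blowup of $X/\!/\GG$, trivial over $X^\circ/\GG$, that is logarithmically regular with boundary the complement of $X^\circ/\GG$. It is compatible with surjective \'etale base change on $X/\!/\GG$.
\item[(b)] \emph{Toroidal resolution} \cite[Section~3.4]{IT}. A logarithmically regular scheme has a logarithmic modification that is regular with normal crossings boundary. It can be chosen compatibly with strict smooth morphisms, so the same holds for algebraic stacks.
\end{enumerate}

Replace $\cW_\Gamma$ by its barycentric subdivision $\cW$, so that the logarithmic structure is Zariski on every smooth chart. The inertia of $\cW$ over $\Mbar_{1,n}$ comes from the root constructions in Proposition~\ref{prop:aligned}. It is finite, and it acts faithfully on the line bundles attached to the roots. Let $X\to\cW$ be the product of the corresponding $\GG_m$-torsors. This is a torsor under a split torus $\GG$, and $X$ is representable over $\Mbar_{1,n}$.

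Let $\overline\cW$ be the relative coarse space of $\cW$ over $\Mbar_{1,n}$ \cite[Section~3]{AOV}. It is a proper Deligne--Mumford stack containing $U_{\mathrm{red}}$. It maps to $\cD_\Gamma$, because $\cD_\Gamma$ is finite over $\Mbar_{1,n}$. Let $Y\to\overline\cW$ be an affine \'etale cover. The relative stabilizers are diagonalizable, so pushforward of quasicoherent sheaves from the algebraic space $X_Y$ to $Y$ is exact. Hence $X_Y$ is affine, with $X_Y/\!/\GG=Y$.

Apply (a) to $X_Y$. By compatibility with the two projections from $Y\times_{\overline\cW}Y$, the blowup descends to $\overline\cW$. We obtain a logarithmically regular stack $\cW^\flat$, proper and representable over $\cD_\Gamma$, whose logarithmic structure is trivial exactly on $U_{\mathrm{red}}$. The map $\cW^\flat\to\cD_\Gamma$ sends this locus to smooth curves, so it is a logarithmic morphism by Section~\ref{sec:logreg}.

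By Lemma~\ref{lem:maps}, the stack $\cW^\flat\times_{\cD_\Gamma}\sL_\Gamma(Z)$ is logarithmically regular. It is proper and representable over $\sL_\Gamma(Z)$, and its logarithmic structure is trivial exactly on $\sU_\Gamma$. Applying (b) gives $\mathcal R_\Gamma(Z)$. Over a prime field, regularity implies smoothness. \qed

\subsection{An obstruction to logarithmic smoothness}
The last statement is a familiar effect of wild ramification; compare \cite{Te}, where logarithmic smoothness is noted to be special to prime level. We include the short proof to show that logarithmic regularity is the right conclusion in Theorem~\ref{thm:A}.

\begin{proposition}\label{prop:sharp}
Let $Z=\mathbf P^2$ and $\Gamma=\bigl((p^2,0),(0,p^2),(-p^2,-p^2)\bigr)$. Give $\Spec\ZZ_{(p)}$ its divisorial logarithmic structure. No proper, logarithmically smooth algebraic stack over $\ZZ_{(p)}$ has generic fiber birational to $\sL^\circ_\Gamma(Z)_\QQ$.
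\end{proposition}

\begin{proof}
Such a stack is normal and flat. Consider a component on which $x_1-x_3$ and $x_2-x_3$ are generically a basis of $E[p^2]$. Their Weil pairing is a primitive $p^2$th root of unity $\zeta$, which is a regular function by normality. By properness, this component meets the special fiber.

Pass to a smooth chart of relative dimension $r$, and localize at a generic point of its special fiber. Let $\pi$ be a uniformizer and $F$ the residue field. We have $p=\varepsilon(1-\zeta)^{p(p-1)}$ with $\varepsilon\in\ZZ[\zeta]^\times$. Thus $p=u\pi^l$, where $p\mid l$ and the residue $\bar u$ is a $p$th power in $F$. The fiber of the sheaf of relative logarithmic differentials is
\[
\bigl(\Omega_F\oplus F\cdot\dlog\pi\bigr)\big/\bigl(\dlog\bar u+l\,\dlog\pi\bigr).
\]
The relation is zero, so this space has dimension $r+1$. Logarithmic smoothness would make the sheaf locally free of rank $r$.
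\end{proof}

\end{document}
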